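\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\sfr}{{\mathfrak s}}
\newcommand{\tfr}{{\mathfrak t}}
\newcommand{\LF}{{\mathfrak L}}
\newcommand{\dar}{{\downarrow}}
\newcommand{\uar}{{\uparrow}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Branching to the special linear groups]
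{A short proof of the Kleshchev--Tiep branching theorem for finite special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{Background}
Fix a prime power $q$ and an algebraically closed field $\FF$ whose characteristic $\ell\geq0$ is zero or a prime not dividing $q$. An irreducible $\FF GL_n(q)$-module $V$ restricts to $SL_n(q)$ as a direct sum of pairwise non-isomorphic irreducible modules. Let $\kappa(V)$ be their number. The $\ell'$-part of $\kappa(V)$ counts the one-dimensional modules of $GL_n(q)/SL_n(q)$ which fix $V$ under tensoring. The $\ell$-part cannot be seen in this way, and it was determined by Kleshchev and Tiep \cite{KT}.

Their proof starts with a lower bound. This requires relabeling modules by $\ell$-singular field elements \cite{DJ1}, some arithmetic of field extensions, and two inductions, one on the dominance order and one on the number of Harish-Chandra factors. The bound is then shown to be exact for all modules at once, by computing determinants on centralizers and counting the $\ell$-regular classes of a group between $SL_n(q)$ and $GL_n(q)$. Denoncin \cite{De} recast their methods in terms of Deligne--Lusztig theory and generalized Gelfand--Graev representations, and extended them to unitary groups. As far as we know, the upper bound has so far been obtained only by counting.

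Here we prove both bounds directly, for one module at a time. Characters of $GL_n(q)$ are written as symmetric functions, in variables chosen so that twisting by a linear character permutes the variables and reduction modulo $\ell$ identifies some of them. Let $m$ be a power of $\ell$ dividing $q-1$. We show that $m$ divides $\kappa(V)$ exactly when the leading monomial of the Brauer character of $V$ is an $m$th power. The upper bound becomes the fact that an $\ell$-group acting on a set of size prime to $\ell$ has a fixed point. No relabeling, class counting or case distinction for $\ell=2$ is needed. Apart from textbook facts on finite groups, we quote only Green's description of the complex characters and James' classification, which defines the labels in the theorem.

Several ingredients are not new. The use of Green's basic characters to compute reductions modulo $\ell$ goes back to \cite{FS}, and the treatment of Brauer characters by highest weights to \cite{DJ2,BDK}. Our lower bound uses a twist-invariant complex character in whose reduction $V$ occurs once. This idea appears in \cite[\S6]{KT} and \cite{De}, and we claim no novelty for it or for the choice of the character. The new step is the upper bound, Proposition~\ref{PUpper}.

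\subsection{Statement of the main results}\label{SStat}
We keep the notation of \cite{KT}. For $\si\in\bar\FF_q^\times$, let $[\si]=\{\si,\si^q,\si^{q^2},\dots\}$ and $\deg(\si)=\#[\si]$. An {\em $n$-admissible symbol} is an unordered collection
\begin{equation}\label{ESymb}
\sfr=\big[([\si_1],\la^{(1)}),\dots,([\si_a],\la^{(a)})\big]
\end{equation}
in which the $[\si_i]$ are distinct, the $\la^{(i)}$ are non-empty partitions, and $\sum_i\deg(\si_i)|\la^{(i)}|=n$. Let $\LF_\CC$ be the set of these symbols, and let $\LF$ consist of those in which every $\si_i$ is an $\ell'$-element. James' modules
$$L(\sfr)=L(\si_1,\la^{(1)})\circ\dots\circ L(\si_a,\la^{(a)})\qquad(\sfr\in\LF)$$
are the irreducible $\FF GL_n(q)$-modules; here $\circ$ is Harish-Chandra induction.

For $\tau\in\FF_q^\times$, the symbol $\tau\cdot\sfr$ is obtained by replacing each $\si_i$ with $\tau\si_i$. Given $\sfr\in\LF$, define two numbers:
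\begin{itemize}
\item $\kappa_{\ell'}(\sfr)$ is the number of $\tau\in O_{\ell'}(\FF_q^\times)$ with $\tau\cdot\sfr=\sfr$;
\item $\kappa_\ell(\sfr)$ is the largest power of $\ell$ dividing $q-1$ and all parts of all the transposed partitions $(\la^{(i)})'$. (Such a power also divides $n$.)
\end{itemize}
When $\ell=0$, every element counts as an $\ell'$-element, $\ell\nmid m$ for all $m\geq1$, and $\kappa_\ell(\sfr)=1$.

\begin{Theorem}[{\cite[Theorem 1.1]{KT}}]\label{TMain}
For every $\sfr\in\LF$, the number of irreducible summands of $L(\sfr)\dar_{SL_n(q)}$ equals $\kappa_{\ell'}(\sfr)\,\kappa_\ell(\sfr)$.
\end{Theorem}

\begin{Corollary}[{\cite[Corollary 1.2]{KT}}]\label{CLabel}
Choose one symbol $\sfr$ from each $O_{\ell'}(\FF_q^\times)$-orbit on $\LF$. Then every irreducible $\FF SL_n(q)$-module occurs exactly once among the summands of the modules $L(\sfr)\dar_{SL_n(q)}$.
\end{Corollary}

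\section{Preliminaries}

\subsection{Notation}
We write $GL_n$ and $SL_n$ for $GL_n(q)$ and $SL_n(q)$. The pointwise product of class functions is denoted by $\otimes$, and $\bar f$ is the restriction of a class function $f$ to the $\ell$-regular elements. If $\ell=0$, Brauer characters are ordinary characters. The $\ell'$-part of $\si\in\bar\FF_q^\times$ is $\si_{\ell'}$.

The labeling of representations uses a fixed family of isomorphisms $\si\mapsto\langle\si,\cdot\,\rangle_n$ from $\FF_{q^n}^\times$ onto $\Irr(\FF_{q^n}^\times)$. They are compatible with norms:
$$\langle\si,t\rangle_n=\langle\si,N_{\FF_{q^n}/\FF_{q^d}}(t)\rangle_d\qquad(d\mid n,\ \si\in\FF_{q^d}^\times,\ t\in\FF_{q^n}^\times).$$
For $\tau\in\FF_q^\times$, put $\hat\tau(g)=\langle\tau,\det g\rangle_1$. The map $\tau\mapsto\hat\tau$ is an isomorphism from $\FF_q^\times$ onto $\Irr(GL_n/SL_n)$.

Take commuting variables $y_{\si,j}$ of degree $1$, for $\si\in\bar\FF_q^\times$ and $j\geq1$, and set
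$$x_{\si,j}=\prod_{\rho\in[\si]}y_{\rho,j},\qquad X_\si=(x_{\si,1},x_{\si,2},\dots).$$
Let $\La$ be the ring generated by the symmetric functions with integer coefficients in the various $X_\si$. It is a tensor product of rings of symmetric functions, one for each class $[\si]$. We view its elements as formal series in the $y_{\si,j}$; each of them involves only finitely many $\si$. Let $\La_{\ell'}\subseteq\La$ be the subring obtained by allowing only $\ell'$-elements $\si$. The $\QQ$-algebra $\QQ\La$ is generated by the power sums
$$p_{n,\si}=\sum_j x_{\si,j}^{\,n/\deg(\si)}=\sum_j y_{\si,j}\,y_{\si^q,j}\cdots y_{\si^{q^{n-1}},j}\qquad(n\geq1,\ \si\in\FF_{q^n}^\times).$$

\subsection{Representation theory of $GL_n$}
For $\sfr\in\LF_\CC$, let $\chi_\sfr$ be the irreducible complex character of $GL_n$ labeled by $\sfr$. For $\sfr\in\LF$, let $\vp_\sfr$ be the Brauer character of $L(\sfr)$. Labels are as in \cite{J,BDK,KT}, so that $[([1],(n))]$ gives the trivial character. We quote two theorems.

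\begin{Theorem}[Green \cite{G}; see {\cite[IV, \S\S3--6]{M}}]\label{TGreen}
{\rm (i)} The ring $\bigoplus_{n\geq0}\ZZ\Irr(GL_n)$, with product $\circ$, is isomorphic to $\La$. For $\sfr$ as in \eqref{ESymb}, the isomorphism sends $\chi_\sfr$ to the product of Schur functions $\prod_i s_{(\la^{(i)})'}(X_{\si_i})$.

{\rm (ii)} The virtual character of $GL_n$ corresponding to $p_{n,\si}$ has the form
$$\sum_{t\in\FF_{q^n}^\times}\langle\si,t\rangle_n\,c_{n,t}.$$
Here $c_{n,t}$ is a class function independent of $\si$, and $c_{n,t}(g)=0$ unless the eigenvalues of $g$, with multiplicities, are $t,t^q,\dots,t^{q^{n-1}}$.
\end{Theorem}

The partitions are transposed in (i) because the labels in \cite{M} are transposed to those of James. Part (ii) is the formula by which the $p_{n,\si}$ are defined in \cite[IV, \S4]{M}. From now on we identify virtual characters of $GL_n$ with elements of $\La$ of degree $n$.

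\begin{Theorem}[James \cite{J}; see also \cite{BDK}]\label{TJames}
The $\vp_\sfr$ with $\sfr\in\LF$ are the distinct irreducible Brauer characters of $GL_n$. For $\sfr\in\LF$, the difference $\bar\chi_\sfr-\vp_\sfr$ is a sum of characters $\vp_\tfr$ with $\tfr\neq\sfr$, where $\tfr$ arises from $\sfr$ on replacing each $\la^{(i)}$ by a partition of $|\la^{(i)}|$ which dominates it.
\end{Theorem}

The second assertion is \cite[8.2]{J} when $a=1$, and the general case follows by applying $\circ$.

\subsection{Two substitutions}
For $\tau\in\FF_q^\times$, consider the substitutions of variables
$$\tau\cdot y_{\si,j}=y_{\tau\si,j},\qquad\qquad\pi(y_{\si,j})=y_{\si_{\ell'},j}.$$
The first sends $x_{\si,j}$ to $x_{\tau\si,j}$, and the second sends it to $x_{\si_{\ell'},j}^{k}$ with $k=\deg(\si)/\deg(\si_{\ell'})$. So they define degree-preserving ring homomorphisms $\La\to\La$ and $\La\to\La_{\ell'}$, respectively.

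\begin{Lemma}\label{LSub}
If $f$ is a virtual character of $GL_n$, then $\tau\cdot f=f\otimes\hat\tau$ and $\overline{\pi(f)}=\bar f$.
\end{Lemma}

\begin{proof}
Both tensoring with $\hat\tau$ and restriction to $\ell$-regular elements commute with Harish-Chandra induction. So it suffices to treat the generators $f=p_{n,\si}$. For these, $\tau\cdot f=p_{n,\tau\si}$ and $\pi(f)=p_{n,\si_{\ell'}}$, and we apply Theorem~\ref{TGreen}(ii).

Suppose that $c_{n,t}(g)\neq0$. Then $\det g=N_{\FF_{q^n}/\FF_q}(t)$, so $\langle\tau\si,t\rangle_n=\hat\tau(g)\langle\si,t\rangle_n$. If moreover $g$ is $\ell$-regular, then its eigenvalue $t$ is an $\ell'$-element, so $\langle\si_{\ell'},t\rangle_n=\langle\si,t\rangle_n$.
\end{proof}

\subsection{Leading monomials}
For monomials $z,w$, write $z\succ w$ if $z/w$ is a non-empty product of ratios $y_{\si,j}/y_{\si,j+1}$. This partial order is preserved by multiplication and by the substitutions above. We say that $f$ has {\em leading monomial} $z$ if $f-z$ involves only monomials $w\prec z$. Leading monomials multiply under products. For $\sfr$ as in \eqref{ESymb}, put
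$$y^\sfr=\prod_{i,j}x_{\si_i,j}^{\,(\la^{(i)})'_j}.$$
This monomial determines $\sfr$. Since $s_\mu(X_\si)$ has leading monomial $\prod_jx_{\si,j}^{\mu_j}$, the character $\chi_\sfr$ has leading monomial $y^\sfr$.

Transposition reverses dominance, so the symbols $\tfr$ in Theorem~\ref{TJames} satisfy $y^\tfr\prec y^\sfr$. The $\chi_\sfr$ with $\sfr\in\LF$ form a basis of the degree $n$ part of $\La_{\ell'}$. By Theorem~\ref{TJames}, the map $f\mapsto\bar f$ from this part to $\ZZ\IBr(GL_n)$ is unitriangular, hence bijective. Let $\tilde\vp_\sfr\in\La_{\ell'}$ be the preimage of $\vp_\sfr$. It equals $\chi_\sfr$ plus a combination of $\chi_\tfr$ with $y^\tfr\prec y^\sfr$, and so
\begin{equation}\label{ELead}
\text{$\tilde\vp_\sfr$ has leading monomial $y^\sfr$.}
\end{equation}
Lemma~\ref{LSub} shows that, for any virtual character $f$ of $GL_n$,
\begin{equation}\label{ERed}
\bar f=\sum_{\tfr\in\LF}a_\tfr\vp_\tfr\quad\Longrightarrow\quad\pi(f)=\sum_{\tfr\in\LF}a_\tfr\tilde\vp_\tfr.
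\end{equation}

\begin{Lemma}\label{LOne}
Let $f$ be a virtual character of $GL_n$ and $\sfr\in\LF$. If $\pi(f)$ has leading monomial $y^\sfr$, then $\vp_\sfr$ has coefficient $1$ in $\bar f$.
\end{Lemma}

\begin{proof}
Use the notation of \eqref{ERed}. By \eqref{ELead}, any maximal element of $\{y^\tfr\mid a_\tfr\neq0\}$ occurs in $\pi(f)$. Hence $y^\tfr\preceq y^\sfr$ whenever $a_\tfr\neq0$. The coefficient of $y^\sfr$ in $\pi(f)$ is therefore $a_\sfr$.
\end{proof}

\section{Clifford Theory}

\subsection{Known results}
In this section $S$ is a normal subgroup of a finite group $G$, with $G/S$ cyclic. We use two standard facts. First, an irreducible $\FF G$-module $V$ restricts to $S$ as a direct sum of pairwise non-isomorphic irreducible modules, permuted transitively by $G/S$ \cite[III.2]{F}. Second, every Brauer character of a finite group equals $\bar\theta$ for some virtual character $\theta$ \cite[Theorem 33]{Se}.

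Let $\vp$ be the Brauer character of $V$, and let $\kappa(\vp)$ be the number of summands of $V\dar_S$; it divides $|G/S|$. Fix $\om\in\Irr(G/S)$ of order $m$, with kernel $H\leq G$. The irreducible summands of $V\dar_H$ correspond to the $H$-orbits on the summands of $V\dar_S$. So they are pairwise non-isomorphic, and their number is
$$\kappa_H(\vp)=\gcd(m,\kappa(\vp)).$$
If $\psi$ is the Brauer character of one of them, the others afford $G$-conjugates of $\psi$. Hence
\begin{equation}\label{EInd}
\kappa_H(\vp)\,\psi\uar^G=(\vp\dar_H)\uar^G=\sum_{i=0}^{m-1}\vp\otimes\bar\om^i.
\end{equation}

\subsection{Criteria for divisibility}

\begin{Lemma}\label{LPrime}
Assume that $\ell\nmid m$. Then $m\mid\kappa(\vp)$ if and only if $\vp\otimes\bar\om=\vp$. Also, $\psi\uar^G$ is the sum of the distinct characters among the $\vp\otimes\bar\om^i$.
\end{Lemma}

\begin{proof}
The module $V\otimes\FF[G/H]$ is a direct sum of irreducible modules affording the $\vp\otimes\bar\om^i$ for $0\leq i<m$. So
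$$\kappa_H(\vp)=\dim\End_H(V)=\dim\Hom_G(V\otimes\FF[G/H],V)$$
is the number of these $i$ with $\vp\otimes\bar\om^i=\vp$. This gives the first claim, and \eqref{EInd} then gives the second.
\end{proof}

\begin{Lemma}\label{LEll}
Assume that $\ell>0$ and $m$ is a power of $\ell$.
\begin{enumerate}
\item[{\rm (i)}] If $m\mid\kappa(\vp)$, then $\vp=\bar f$ for a virtual character $f$ with $f\otimes\om=f$.
\item[{\rm (ii)}] If $f$ is a virtual character with $f\otimes\om=f$, and $\vp$ has coefficient $1$ in $\bar f$, then $m\mid\kappa(\vp)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Now $\bar\om=1$, so \eqref{EInd} reads
\begin{equation}\label{EMult}
\psi\uar^G=\frac{m}{\kappa_H(\vp)}\,\vp.
\end{equation}

(i) In this case $\vp=\psi\uar^G$. Write $\psi=\bar\theta$ for a virtual character $\theta$ of $H$, and take $f=\theta\uar^G$. Then $\bar f=\vp$, and $f\otimes\om=f$ because $f$ vanishes outside $H$.

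(ii) The function $f$ is an integral combination of sums over $\langle\om\rangle$-orbits in $\Irr(G)$. By Lemma~\ref{LPrime} in characteristic $0$, these sums are induced from $H$. So $\bar f$ is an integral combination of characters $\eta\uar^G$ with $\eta\in\IBr(H)$. By \eqref{EMult}, each $\eta\uar^G$ is a multiple of a single irreducible Brauer character, and contains $\vp$ either $0$ or $m/\kappa_H(\vp)$ times. Thus $m/\kappa_H(\vp)$ divides $1$, that is, $m\mid\kappa(\vp)$.
\end{proof}

\section{Main Results}

We apply the previous section with $G=GL_n$, $S=SL_n$ and $\om=\hat\tau$, where $\tau\in\FF_q^\times$ has order $m$. Fix $\sfr\in\LF$ as in \eqref{ESymb}.

\subsection{The $\ell'$-part}
The following is \cite[Lemma 4.1]{KT}; in our setting it is immediate.

\begin{Lemma}\label{LTwist}
If $\tau\in O_{\ell'}(\FF_q^\times)$, then $\vp_\sfr\otimes\overline{\hat\tau}=\vp_{\tau\cdot\sfr}$.
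\end{Lemma}

\begin{proof}
The left side is irreducible, so it is $\vp_\tfr$ for some $\tfr\in\LF$. As $\tau\cdot\tilde\vp_\sfr$ lies in $\La_{\ell'}$, Lemma~\ref{LSub} gives $\tau\cdot\tilde\vp_\sfr=\tilde\vp_\tfr$. Comparing leading monomials, we get $y^{\tau\cdot\sfr}=y^\tfr$.
\end{proof}

\subsection{The $\ell$-part}
In this subsection $\ell>0$, and $m$ is a power of $\ell$ dividing $q-1$. Then $\tau$ is an $\ell$-element, so $\pi(\tau\cdot f)=\pi(f)$ for every monomial or series $f$.

\begin{Proposition}\label{PLower}
If $m$ divides every part of every $(\la^{(i)})'$, then $m\mid\kappa(\vp_\sfr)$.
\end{Proposition}

\begin{proof}
Dividing all these parts by $m$ gives an $(n/m)$-admissible symbol $\tfr$, with the same classes $[\si_i]$, such that $(y^\tfr)^m=y^\sfr$. The element
$$f=\prod_{i=0}^{m-1}\tau^i\cdot\chi_\tfr\in\La$$
is a character of $GL_n$ fixed by $\tau$. Its image $\pi(f)=\chi_\tfr^m$ has leading monomial $y^\sfr$. By Lemma~\ref{LOne}, $\vp_\sfr$ has coefficient $1$ in $\bar f$. The result follows from Lemmas~\ref{LSub} and \ref{LEll}(ii).
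\end{proof}

\begin{Proposition}\label{PUpper}
If $m\mid\kappa(\vp_\sfr)$, then $m$ divides every part of every $(\la^{(i)})'$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{LEll}(i), Lemma~\ref{LSub} and \eqref{ERed}, there is $f\in\La$ with $\tau\cdot f=f$ and $\pi(f)=\tilde\vp_\sfr$. Consider the finitely many monomials $z$ of $f$ with $\pi(z)=y^\sfr$. By \eqref{ELead}, their coefficients in $f$ add up to $1$. The $\ell$-group $\langle\tau\rangle$ permutes these monomials and preserves their coefficients. An orbit of length greater than $1$ contributes a multiple of $\ell$ to the sum, so one of the monomials $z$ is fixed by $\tau$.

Since $\langle\tau\rangle$ permutes the variables $y_{\si,j}$ freely, $z=\prod_{i=0}^{m-1}\tau^i\cdot w$ for some monomial $w$. Therefore $y^\sfr=\pi(z)=\pi(w)^m$. In particular, $m$ divides the exponent of $y_{\si_i,j}$ in $y^\sfr$, which is $(\la^{(i)})'_j$.
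\end{proof}

\subsection{Proof of Theorem~\ref{TMain}}
The numbers $\kappa(\vp_\sfr)$, $\kappa_{\ell'}(\sfr)$ and $\kappa_\ell(\sfr)$ all divide $q-1$. Let $m\mid q-1$, and choose $\tau\in\FF_q^\times$ of order $m$.

Suppose that $\ell\nmid m$. By Lemmas~\ref{LPrime} and \ref{LTwist}, $m\mid\kappa(\vp_\sfr)$ if and only if $\tau\cdot\sfr=\sfr$. As $\FF_q^\times$ is cyclic, this means that $m\mid\kappa_{\ell'}(\sfr)$. So the $\ell'$-part of $\kappa(\vp_\sfr)$ is $\kappa_{\ell'}(\sfr)$, which finishes the case $\ell=0$.

Suppose that $\ell>0$ and $m$ is a power of $\ell$. By Propositions~\ref{PLower} and \ref{PUpper}, $m\mid\kappa(\vp_\sfr)$ if and only if $m\mid\kappa_\ell(\sfr)$. So the $\ell$-part of $\kappa(\vp_\sfr)$ is $\kappa_\ell(\sfr)$.\qed

\subsection{Proof of Corollary~\ref{CLabel}}
Every irreducible $\FF SL_n$-module is a summand of some $L(\sfr)\dar_{SL_n}$, and these restrictions are multiplicity-free. By Lemma~\ref{LTwist}, symbols in the same orbit give isomorphic restrictions. Conversely, suppose that the restrictions of $L(\sfr)$ and $L(\tfr)$ share a summand. By Frobenius reciprocity, $L(\tfr)$ is a quotient of $L(\sfr)\otimes\FF[GL_n/SL_n]$. Hence $\vp_\tfr=\vp_\sfr\otimes\overline{\hat\tau}$ for some $\tau\in O_{\ell'}(\FF_q^\times)$, and $\tfr=\tau\cdot\sfr$ by Lemma~\ref{LTwist}.\qed

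\end{document}
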